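# Knots all of whose Dehn surgeries have prescribed Heegaard genus and distance

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

All 3-manifolds are compact, connected and oriented. A *meridian* of a compression body $H$ is an essential curve in $\partial_+H$ that bounds a disk in $H$. Write $\mathcal D(H)$ for the set of meridians. The *distance* of a Heegaard splitting $H\cup_S W$ is the distance between $\mathcal D(H)$ and $\mathcal D(W)$ in the curve graph of $S$ [He].

### Previous results

Qiu, Zou and Guo [QZG] proved that for $g\ge2$, $n\ge1$ and $(g,n)\ne(2,1)$, some closed manifold has a genus $g$ splitting of distance exactly $n$. It can be chosen hyperbolic unless $(g,n)=(3,1)$. Both exceptions are necessary. They obtained infinitely many examples for $n\ge4$, and Zhang, Qiu and Zou [ZQZ] did so for $n\ge2$. Ido, Jang and Kobayashi [IJK] independently realized every distance $n\ge2$. The strongest further results I know are these.

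* For $g,n\ge3$, Sisto [Si] constructed examples that are hyperbolic Haken homology spheres with any given Casson invariant.
* A splitting of distance $n>2g$ is the unique one of minimal genus [ST]. Uniqueness for certain distance 2 examples is observed in [QZ].
* Knot exteriors have splittings of arbitrarily large, but unspecified, distance [MMS, CR]. Jin [Ji] obtained each exact distance $n\ge2$ for exteriors of *links* in $S^3$, when $g\ge3$.
* For a splitting of distance at least 3, Dehn filling preserves the distance outside a bounded, possibly infinite, subset of the Farey graph [MQ, Z]. High bridge distance excludes exceptional surgeries and bounds the genus of surgeries from below [BCJTT].

### New results

Say that a closed manifold has **type $(g,n)$** if:

* its Heegaard genus is $g$;
* every genus $g$ splitting has distance exactly $n$;
* when $n\neq2$, its genus $g$ Heegaard surface is unique up to isotopy.

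**Theorem A.** *Let $g\ge2$, $n\ge1$ and $(g,n)\ne(2,1)$. There is a knot $K\subset S^3$ such that every nontrivial Dehn surgery on $K$ has type $(g,n)$. The exterior of $K$ has Heegaard genus $g$ and a genus $g$ splitting of distance exactly $n$. Unless $(g,n)=(3,1)$, the knot and all its nontrivial surgeries are hyperbolic. For $n\ge2$ there are infinitely many such knots.*

So the whole range of [QZG] is realized by minimal genus splittings, on all nontrivial surgeries on a single knot. First homology shows that these surgeries include infinitely many different manifolds. The theorem also replaces Jin's links by knots and includes genus 2.

For $n\ge2$ much more can be prescribed. A *$(g-1,1)$-knot* meets each handlebody of some genus $g-1$ splitting in one boundary-parallel arc. Write $K(r)$ for the result of $r$-surgery on $K$.

Call two closed manifolds *$k$-equivalent* if they differ by regluing a Heegaard surface by an element of the $k$-th term of the lower central series of its Torelli group. Such manifolds are $Y_k$-equivalent in the sense of Goussarov and Habiro. They therefore have the same homology and the same Goussarov–Habiro finite type invariants of degree less than $k$. Homology spheres that are 3-equivalent have the same Casson invariant [Ha].

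**Theorem B.** *Let $g,n,k\ge2$, and let $K_0$ be a $(g-1,1)$-knot in a closed manifold $Y$. There is a hyperbolic knot $K\subset Y$, homotopic to $K_0$, with the following properties.*

1. *Its exterior has Heegaard genus $g$ and a genus $g$ splitting of distance exactly $n$.*
2. *For every non-meridional slope $r$, the manifold $K(r)$ is hyperbolic of type $(g,n)$.*
3. *Under a meridian-preserving identification of slopes, $K(r)$ is $k$-equivalent to $K_0(r)$ for all $r$. If $Y$ is a homology sphere, this identification is the usual one.*

**Corollary C.** *Let $g,n,k\ge2$.*

1. *If a closed manifold $Y$ has Heegaard genus less than $g$, then infinitely many hyperbolic manifolds of type $(g,n)$ are $k$-equivalent to $Y$ and admit degree one maps to $Y$.*
2. *An abelian group is the first homology of a hyperbolic manifold of type $(g,n)$ if and only if it can be generated by $g$ elements.*
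3. *Every integer is the Casson invariant of a hyperbolic homology sphere of type $(g,n)$. This sphere can be chosen to be a surgery on a knot in $S^3$. If $g\ge3$, it can instead be chosen Haken.*

Part 3 contains Sisto's existence theorem. It adds minimality, uniqueness for $n\ge3$, and the case $n=2$.

Forcing geodesics through a curve by a large subsurface projection is the method of [IJK, QZG]. Jin carries it out with handlebody homeomorphisms, and Sisto with separating twists. The additional idea here is to force every geodesic through the meridian of the knot, with one estimate that holds for all non-meridional slopes at once.

## 2. Notation and quoted results

Let $S$ be a closed surface of genus $g\ge2$, with curve graph distance $d$. We often use the following fact.

**Band sums.** If a curve $b$ meets a meridian $a$ of $H$ transversely in one point, then $b$ is not a meridian of $H$. The curve $\partial N(a\cup b)$ is a separating meridian of $H$, disjoint from $a$ and $b$.

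For a nonseparating curve $m$, let $B_m$ be an annular neighborhood of $m$, and let $X_m=\overline{S-B_m}$. This surface has genus $g-1$ and two boundary circles.

The projection of an essential arc $\alpha\subset X_m$ consists of the essential nonperipheral components of $\partial N(\alpha\cup\partial X_m)$. Every curve $c\neq m$ has a nonempty projection $\pi_m(c)$ to the curve graph $\mathcal C(X_m)$. This is $c$ itself if $c\subset X_m$, and otherwise the union of the projections of its arcs. Let $d_m(\mathcal A,\mathcal B)$ be the *least* distance between $\pi_m(\mathcal A)$ and $\pi_m(\mathcal B)$.

**(F1)** [MM, Lemma 2.2] There is a constant $L$ such that any family of disjoint essential arcs and curves in $X_m$ has projection of diameter at most $L$. Consequently, if $d_m(\mathcal A,\mathcal B)>L\ell$, every path of length at most $\ell$ from $\mathcal A$ to $\mathcal B$ passes through $m$.

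**(F2)** [Li, Theorem 1; see also MS] Let $W$ be a compression body with $\partial_+W=S$ and $d(m,\mathcal D(W))\ge2$. Then either $\pi_m(\mathcal D(W))$ has diameter at most 12, or $W$ is an $I$-bundle with $X_m$ as a horizontal boundary component and a single vertical boundary annulus.

**(F3)** [JMM, Theorem 1.1] There is a constant $R_0=R_0(g)$ with the following property. Let $H\cup_SW$ be a splitting of a closed manifold. Suppose $m$ is a meridian of neither side and $d_m(\mathcal D(H),\mathcal D(W))\ge R_0$. Then every genus $g$ Heegaard surface can be isotoped to contain $X_m$. By (F1), it makes no difference for this formulation whether one measures in the curve graph or the arc and curve graph.

**(F4)** [S1, Lemma 2.2] Suppose a splitting along $S$ has distance at least 2. If a curve in $S$ bounds an embedded disk transverse to $S$, then it bounds a disk on one side of $S$.

**(F5)** [YL, improving KQ] Let an essential closed surface cut $M$ into $M_1$ and $M_2$. Suppose each $M_i$ has a splitting whose distance exceeds twice the Heegaard genus of $M_i$. Then their amalgamation is the unique minimal genus splitting of $M$, up to isotopy.

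We also use geometrization, standard facts about surfaces in compression bodies, and the standard dynamics of mapping classes on the space $\mathcal{PML}$ of projective measured laminations.

## 3. Moving disk sets apart

In Lemmas 1 and 2, $H$ is a compression body with $\partial_+H=S$, the nonseparating curve $m$ is not a meridian of $H$, and $X=X_m$. Assume that the set $\mathcal D_X(H)$ of meridians contained in $X$ is nonempty. The first lemma is a variant of a result of Masur and Schleimer on compressible holes [MS].

**Lemma 1.** *The set $\pi_m(\mathcal D(H))$ lies in the $2L$-neighborhood of $\mathcal D_X(H)$.*

*Proof.* Let $e$ be a meridian in minimal position with $m$. If $|e\cap m|\le1$, then $\pi_m(e)$ is $e$ or a band sum, so it lies in $\mathcal D_X(H)$. Assume $|e\cap m|\ge2$.

Call an arc in $X$ *good* if it is properly isotopic to an arc of $e\cap X$. By (F1), it suffices to find a good arc whose projection is within $L$ of $\mathcal D_X(H)$.

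Call a properly embedded disk $E\subset H$ *admissible* if $\partial E$ meets $B_m$ in spanning arcs, there are at least two of these, and all but at most one of the arcs of $\partial E\cap X$ are good. A disk bounded by $e$ is admissible, and every admissible disk has a good arc.

Fix a disk $\Delta$ with boundary in $\mathcal D_X(H)$. Choose an admissible $E$ minimizing $|E\cap\Delta|$. Innermost disk exchanges show that the intersection contains no circles. If it is empty, we are done.

Otherwise, surger $E$ along an outermost subdisk of $\Delta$. This gives disks $E'$ and $E''$ with boundaries $u'\cup v$ and $u''\cup v$, where $\partial E=u'\cup u''$ and $v\subset\partial\Delta\subset X$. After a small push, each is disjoint from $E$ and meets $\Delta$ in fewer arcs than $E$ does.

Label them so that the non-good arc of $E$, if there is one, is not contained in $u'$. Then every arc of $\partial E'\cap X$ is good, except possibly the one containing $v$. By minimality, $\partial E'$ crosses $B_m$ at most once. There are three cases.

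* If it crosses once, then $\partial E'\cap X$ is an essential arc disjoint from a good arc. Its projection is a band sum lying in $\mathcal D_X(H)$, and we are done.
* If $\partial E'\subset X$ is essential, it lies in $\mathcal D_X(H)$ and misses a good arc. Again we are done.
* If $\partial E'$ bounds a disk in $X$, then $u'$ is isotopic to $v$ in $X$ relative to its endpoints. So $E''$ is admissible, contradicting minimality. ∎

**Lemma 2.** *Let $P$ be a maximal collection of disjoint, non-isotopic curves of $\mathcal D_X(H)$. There is a nonempty open set $U_P\subset\mathcal{PML}(X)$, depending only on $P$, that misses $\mathcal D_X(H)$.*

*Proof.* Call a component of $X$ cut along $P$ *full* if it is a pair of pants whose three boundary circles all come from $P$. Let $U_P$ consist of the laminations $\lambda$ such that:

* $i(\lambda,p)>0$ for all $p\in P$;
* for each full component, the intersection numbers of $\lambda$ with its three boundary circles satisfy the strict triangle inequalities.

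This set is open. To see that it is nonempty, extend $P$ to a pants decomposition and take a multicurve with intersection number 2 with every pants curve.

Suppose $e\in\mathcal D_X(H)\cap U_P$, and put $e$ in minimal position with $P$. Choose disjoint disks bounded by $P$, and a disk bounded by $e$ that meets them only in arcs. An outermost subdisk of the latter gives an essential arc $\omega\subset e$ in a component $Q$ of $X$ cut along $P$. Both ends of $\omega$ lie on one boundary circle $p$ of $Q$.

Let $p'$ and $p''$ be the other boundary circles of a regular neighborhood of $p\cup\omega$ in $Q$. They are essential and bound disks in $H$. By maximality, each is parallel to a boundary circle of $Q$ coming from $P$. Thus $Q$ is full. The arc $\omega$ now forces $i(e,p)>i(e,p')+i(e,p'')$, a contradiction. ∎

Call a subset of $\mathcal C(X)$ **small** if it lies in a bounded neighborhood of a set of curves that is not dense in $\mathcal{PML}(X)$. Bounded sets are small. Lemmas 1 and 2 show that $\pi_m(\mathcal D(H))$ is small. They also show this for the union of these sets over any family of such $H$ sharing the same $P$.

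For a handlebody $V$ with boundary $S$, let $\mathcal T$ be the group of mapping classes of $V$ generated by twists along separating disks. Let $\mathcal T_k$ be the $k$-th term of its lower central series. Elements of $\mathcal T_k$ preserve every free homotopy class of loops in $V$. On $S$, they lie in the $k$-th lower central term of the Torelli group.

**Lemma 3.** *Let $m$ be a nonseparating meridian of $V$, and let $\mathcal A,\mathcal B\subset\mathcal C(X_m)$ be small. For any $k\ge2$ and any integer $R>0$, some $\psi\in\mathcal T_k$ preserves $X_m$ and satisfies $d_m(\psi\mathcal A,\mathcal B)\ge R$.*

*Proof.* Write $X=X_m$. After increasing $R$, we may assume that $\mathcal A$ and $\mathcal B$ miss nonempty open sets $U_{\mathcal A}$ and $U_{\mathcal B}$ of $\mathcal{PML}(X)$, respectively.

Consider the curves in $X$ that cut off from $S$ a one-holed torus containing $m$. They are band sums, hence separating meridians of $V$. They form a set invariant under the pure mapping class group $\mathrm{Mod}(X)$, where boundary circles are treated as punctures. Let $\Pi\le\mathcal T$ be generated by their twists. The image $\Gamma$ in $\mathrm{Mod}(X)$ of the $k$-th lower central term of $\Pi$ is therefore normal.

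Choose two of these curves that fill $X$ and intersect at least three times. By Thurston's construction [FM, §14.1], their twists generate a free group in which every nontrivial element of the commutator subgroup is pseudo-Anosov. So $\Gamma$ contains a pseudo-Anosov element.

The group $\mathrm{Mod}(X)$ acts minimally on $\mathcal{PML}(X)$. Taking conjugates, we find pseudo-Anosov elements $f,h\in\Gamma$ such that the repelling point $f^-$ lies in $U_{\mathcal A}$, the attracting point $h^+$ lies in $U_{\mathcal B}$, and $h^+\ne f^-$. Pseudo-Anosov elements sharing one fixed point share both, so $f^+\ne h^-$. By north–south dynamics, $h^jf^j(\mathcal A)$ converges uniformly to $h^+$.

We finish with the limiting argument of Kobayashi and Hempel [He]. Suppose that for every $j$ there is a sequence $c_j^0,\dots,c_j^R$ from $h^jf^j(\mathcal A)$ to $\mathcal B$, with consecutive curves disjoint or equal. Pass to a subsequence along which each $c_j^t$ converges in $\mathcal{PML}(X)$.

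The first limit is $h^+$, and consecutive limits have intersection number zero. Since $h^+$ is filling and uniquely ergodic, all the limits equal $h^+$. Thus $c_j^R\in U_{\mathcal B}$ for large $j$, a contradiction. Some $h^jf^j$ therefore has the required property. Lift it to $\mathcal T_k\cap\Pi$. ∎

## 4. Exact distance for a whole family

Let $V$ be a handlebody and $W$ a compression body with $\partial V=S=\partial_+W$. Suppose a meridian $u_0$ of $V$ meets a meridian $w$ of $W$ in one point.

Call a family $\mathcal H$ of compression bodies with positive boundary $S$ **adapted** if:

* $u_0$ is a meridian of no member;
* a single nonempty collection $P$ is a maximal collection of disjoint, non-isotopic meridians in $X_{u_0}$ for every member.

**Proposition 4.** *Let $\mathcal H$ be adapted, $n,k\ge2$ and $R>Ln$. There is $\varphi\in\mathcal T_k$ such that, with $m=\varphi(u_0)$, the following hold for all $H\in\mathcal H$.*

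1. *$d(m,\mathcal D(W))=n-1$, and $m=u_0$ if $n=2$.*
2. *$d_m(\varphi\mathcal D(H),\mathcal D(W))\ge R$.*
3. *$d(\varphi\mathcal D(H),\mathcal D(W))=n$, and every path of length $n$ between these sets passes through $m$.*

*Proof.* The curve $\partial N(u_0\cup w)$ is a meridian of $V$. Choose a nonseparating meridian $a$ of $V$ on the side away from $u_0$. Join $u_0$ to $a$ by a band missing $w$. This gives a meridian $u_1$ of $V$ that is disjoint from $u_0$ and meets $w$ once. Its homology class is $[u_0]\pm[a]$, so it is not isotopic to $u_0$. Read the subscripts of $u$ modulo 2.

For $j=1,\dots,n-1$ we construct $\varphi_j\in\mathcal T_k$ such that $m_j=\varphi_j(u_{n-1-j})$ satisfies
$$d(m_j,\mathcal D(W))=j,\qquad \pi_{m_j}(\mathcal D(W))\text{ is small.}$$

*Base case.* Take $\varphi_1=1$. The curve $m_1$ meets $w$ once, so it is not a meridian of $W$ but is disjoint from one. Lemmas 1 and 2 give smallness.

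*Inductive step.* Suppose $\varphi_j$ is given and $j<n-1$. The curve $c=\varphi_j(u_{n-2-j})$ is a vertex of $\mathcal C(X_{m_j})$. Lemma 3 gives $\psi\in\mathcal T_k$ preserving $X_{m_j}$ with $d_{m_j}(\psi c,\mathcal D(W))>Ln$. Put $\varphi_{j+1}=\psi\varphi_j$, so that $m_{j+1}=\psi c$.

This curve is adjacent to $m_j$. By (F1), every path of length at most $n$ from it to $\mathcal D(W)$ passes through $m_j$. Hence $d(m_{j+1},\mathcal D(W))=j+1$.

Smallness follows from (F2) once we exclude the $I$-bundle case. In that case, since $X_{m_{j+1}}$ has two boundary circles, $W$ is the twisted $I$-bundle over a surface with $g$ crosscaps and one boundary circle. The cores of two crosscaps have preimages $c_1,c_2\subset X_{m_{j+1}}$. These are not isotopic, because they represent the squares of different free generators of $\pi_1W$.

Each $c_i$ misses a vertical meridian disk, namely one over an arc through the other crosscap. So each is the middle vertex of a path of length 2 from $m_{j+1}$ to $\mathcal D(W)$. Both paths contain $m_j$, which is an endpoint of neither. This gives $c_1=m_j=c_2$, a contradiction. The induction is complete.

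*Final step.* Put $m=m_{n-1}=\varphi_{n-1}(u_0)$. Since $\mathcal H$ is adapted, the set
$$\mathcal A=\bigcup_{H\in\mathcal H}\pi_m(\varphi_{n-1}\mathcal D(H))$$
is small. Apply Lemma 3 to $\mathcal A$ and $\pi_m(\mathcal D(W))$ to obtain $\psi$, and set $\varphi=\psi\varphi_{n-1}$. This proves 1 and 2.

By (F1), every path of length at most $n$ from $\varphi\mathcal D(H)$ to $\mathcal D(W)$ contains $m$. Also $d(\varphi\mathcal D(H),m)=d(\mathcal D(H),u_0)=1$. Together with 1, this proves 3. ∎

**The family of fillings.** Suppose $V=V_0\natural J_0$, where $J_0$ is a solid torus with meridian $u_0$ and core $K_0$. Let $C$ be the compression body $\overline{V-N(K_0)}$. Let $C(r)$ be the handlebody obtained by filling $C$ along the slope $r$. Then
$$\mathcal H_0=\{C\}\cup\{C(r): r\text{ non-meridional}\}$$
is adapted.

Indeed, $u_0$ is nontrivial in the second factor of $\pi_1C=\pi_1V_0*\mathbb Z^2$. It is also nontrivial in the second factor of $\pi_1C(r)=\pi_1V_0*\mathbb Z$ when $r$ is not the meridian.

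For $P$, take the boundary of the disk $V_0\cap J_0$, together with a pants decomposition of $S\cap V_0$ by meridians of $V_0$. These curves are meridians of every member. They form a pants decomposition of $X_{u_0}$, so the collection is maximal.

## 5. Proof of Theorem B

Let $Y=V'\cup W'$ be a genus $g-1$ splitting with respect to which $K_0$ has one bridge. Remove a neighborhood of the arc $K_0\cap W'$ from $W'$ and add it to $V'$. This gives a genus $g$ splitting $V\cup_SW$.

Let $u_0$ be the meridian of the new tube. The bridge disk in $W'$ gives a meridian of $W$ meeting $u_0$ once. A neighborhood of the tube and the bridge disk in $V'$ is a solid torus summand $J_0$ of $V$, with core $K_0$ and meridian $u_0$.

Apply Proposition 4 to $\mathcal H_0$ with $R>\max\{Ln,5L,R_0\}$. Put $K=\varphi(K_0)$, and identify slopes using $\varphi$. Then $K$ is homotopic to $K_0$. Moreover $K(r)\cong C(r)\cup_\varphi W$, which is $k$-equivalent to $K_0(r)=C(r)\cup W$.

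If $Y$ is a homology sphere, the longitude is the only slope giving infinite first homology, so $\varphi$ preserves it. Since $\varphi$ also preserves the meridian and the orientation, assertion 3 follows.

Now let $M=H\cup_SW$ be the resulting splitting of the exterior of $K$ or of a nontrivial surgery. It has distance $n$, so $M$ is irreducible by Haken's lemma. The curve $m$ is a meridian of neither side. Write $X=X_m$ and $B=B_m$. Proposition 4(3) implies:

$(*)$ *No curve other than $m$ is disjoint from both a meridian of $H$ and a meridian of $W$.*

### Step 1: annuli

Let $A$ be a properly embedded annulus in a handlebody bounded by $S$. Suppose both its boundary circles are isotopic to $m$, and $m$ is not a meridian. Then $A$ is incompressible. Let $B'\subset S$ be the annulus between its boundary circles.

The torus $A\cup B'$ bounds a region $J$ in the handlebody. This region is irreducible and its fundamental group injects into a free group, so it is a solid torus. If $m$ is a longitude of $J$, then $A$ is parallel to $B'$. Otherwise $m$ is a proper power in $\pi_1J$.

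*Claim: in $W$, the annulus $A$ is always parallel to $B'$.*

Suppose not. Then $m$ is a proper power in $\pi_1W$. This rules out $n=2$, since in that case $m$ meets a meridian of $W$ once.

An incompressible annulus in a handlebody is boundary-compressible. The boundary-compressing disk cannot lie in $J$, because $m$ is not a longitude. So its arc in $S$ lies outside $B'$. The boundary compression produces a disk whose boundary cuts off a one-holed torus containing $m$. Thus $d(m,\mathcal D(W))=1$ and $n=2$, a contradiction.

### Step 2: all genus $g$ splittings

Suppose $M$ is closed, and let $\Lambda$ be any genus $g$ Heegaard surface. By (F3), we may assume $X\subset\Lambda$. The use of (F3) for uniqueness follows a remark in [QZ].

Put $A=\overline{\Lambda-X}$. Keeping $X$ fixed, make $A$ transverse to $S$, including along $\partial A=\partial B$. By (F4), no component of $\partial B$ bounds a disk transverse to $S$. So $A$ has no disk component. It has Euler characteristic zero and two boundary circles, so it is an annulus.

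Among isotopies of $\Lambda$ fixing $X$, minimize the number of circles in $\operatorname{int}A\cap S$. They all lie in $B$.

Suppose one is inessential in $A$. An innermost such circle bounds a disk on one side of $S$. Since $m$ is not a meridian, this circle is inessential in $B$. Irreducibility of that side lets us remove it, contradicting minimality.

Suppose one is essential in $A$ but inessential in $B$. An innermost disk in $B$, together with a subannulus of $A$, gives an embedded disk bounded by a component of $\partial B$. After a small perturbation this contradicts (F4).

So all the circles are cores of both $A$ and $B$. They cut $A$ into annuli lying alternately in $H$ and $W$. By Step 1, those in $W$ are parallel into $B$. If there is an intersection circle, pushing an outermost such annulus across $B$ reduces the number of circles. Hence there are none.

If $A\subset W$, then $\Lambda$ is isotopic to $S$ by Step 1. Otherwise $A\subset H$, and $A\cup B$ bounds a solid torus $J\subset H$. The two handlebodies bounded by $\Lambda$ are then
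$$H_1=\overline{H-J},\qquad H_2=W\cup_BJ.$$
The annulus $B$ is incompressible in $H_2$, since $m$ bounds no disk in $W$ or $J$.

*Case $n\ge3$.* A boundary-compressing disk for $B$ in $H_2$ lies in $W$ or in $J$, and its boundary meets $m$ once. If it lay in $W$, a band sum would give $d(m,\mathcal D(W))=1$. So it lies in $J$. Then $m$ is a longitude of $J$, the annulus $A$ is parallel to $B$, and $\Lambda$ is isotopic to $S$.

*Case $n=2$.* Disks with boundary in $X$ can be made disjoint from the incompressible annuli $A\subset H$ and $B\subset H_2$ by innermost disk exchanges. Hence the core $m'$ of $A$ is a meridian of neither $H_i$, and
$$\mathcal D_X(H_1)=\mathcal D_X(H),\qquad \mathcal D_X(H_2)=\mathcal D_X(W).$$
Both sets are nonempty, so a path through $m'$ shows that $\Lambda$ has distance at most 2. Lemma 1, applied on $\Lambda$, gives
$$d_{m'}(\mathcal D(H_1),\mathcal D(H_2))\ge R-4L>L.$$
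By (F1), the distance of $\Lambda$ is exactly 2.

In all cases, every genus $g$ splitting has distance $n$. A splitting of smaller genus would stabilize to a genus $g$ splitting of distance zero. So $M$ has type $(g,n)$. Dehn filling does not increase Heegaard genus, so the exterior of $K$ also has Heegaard genus $g$.

### Step 3: hyperbolicity

Let $M$ again be the exterior or a nontrivial surgery. Suppose it contains an essential torus $T$. The splitting is strongly irreducible, so $T$ can be isotoped to meet $S$ only in curves essential in both surfaces [Sc]. Minimize their number subject to this condition.

The intersection is nonempty, since compression bodies contain no essential tori. It cuts $T$ into incompressible annuli, none parallel into $S$. Boundary-compressing any of these gives a meridian disk disjoint from that annulus. So each curve of $T\cap S$ misses a meridian on each side. By $(*)$, all these curves are isotopic to $m$. The annuli in $W$ now contradict Step 1. Thus $M$ is atoroidal.

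Suppose $M$ is closed and not hyperbolic. By geometrization, it is Seifert fibered over $S^2$ with at most three exceptional fibers, so its Heegaard genus is at most 2. By Step 2, $g=2$ and there are exactly three exceptional fibers. Every irreducible splitting of such a manifold is vertical or horizontal [MoS]. We examine the two cases as in [He].

* *Vertical.* One handlebody is a neighborhood of two exceptional fibers joined by an arc that projects to an embedded arc in the base. It contains a meridian disk dual to the arc. The vertical annulus through the arc, cut along the arc, gives a meridian disk of the other handlebody. Each of the two fiber neighborhoods carries a regular fiber on $S$ that misses both disks. These two curves are not isotopic, since they represent powers of different free generators in the first handlebody.
* *Horizontal.* The two handlebodies are products $F\times I$ meeting along a common copy of a one-holed torus $F\subset S$. Every nonseparating curve in $F$ misses an essential arc of $F$, and hence a product disk on each side.

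Both cases contradict $(*)$. So every nontrivial surgery is hyperbolic.

The exterior is irreducible and atoroidal. It is not Seifert fibered, because it has hyperbolic fillings. So it is hyperbolic too. ∎

## 6. Proof of Theorem A

For $n\ge2$, apply Theorem B with $Y=S^3$, $k=3$, and $K_0$ the $(2,2j+1)$ torus knot. This is a $(1,1)$-knot, hence a $(g-1,1)$-knot after stabilization. The Casson invariant of $K(1)$ is $j(j+1)/2$. Different $j\ge1$ therefore give different knots.

Now let $n=1$ and $g\ge3$. Put $h=1$ if $g=3$, and $h=2$ otherwise. We apply Proposition 4 twice, each time with distance $2g+1$.

*The outer piece.* Take the standard genus $g-1$ splitting $V\cup W$ of $S^3$. Write $V=V_0\natural V_1$ in the standard way, where $V_1$ has genus $h$ and $V_0$ has positive genus. Let $u_0$ be a standard meridian of $V_1$. Let $U_0\subset\operatorname{int}V$ be a slightly shrunken copy of $V_1$.

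In the compression body $H=\overline{V-U_0}$, the curve $u_0$ is not a meridian but is disjoint from one. So $\{H\}$ is adapted. Proposition 4 gives a genus $h$ handlebody $U=\varphi(U_0)\subset S^3$ whose exterior $M_1$ has a genus $g-1$ splitting of distance $2g+1$.

*The inner piece.* Stabilize once the splitting of $U$ into a handlebody and a collar of $F=\partial U$. Let $K_0$ be the core of the new solid torus summand of the handlebody, and apply Proposition 4 to $\mathcal H_0$. We obtain a knot $K\subset U$. Let $M_2$ be its exterior in $U$, or any nontrivial surgery on it in $U$. Then $M_2$ has a genus $h+1$ splitting of distance $2g+1$.

*Gluing.* The manifold $M=M_1\cup_FM_2$ is the exterior of $K$ in $S^3$, or the corresponding surgery. A manifold with a splitting of distance at least 3 contains no essential sphere, disk, annulus or torus [He, S2]. This applies to both pieces. So $F$ is essential and $M$ is irreducible.

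The amalgamated splitting of $M$ has genus $(g-1)+(h+1)-h=g$. It is weakly reducible, since both original splittings have genus greater than $h$.

If $M$ is closed, (F5) says that this is its unique minimal genus splitting. Its distance is not zero, because a reducible splitting of an irreducible manifold is stabilized. So $M$ has type $(g,1)$. Filling increases neither genus nor distance. Hence the exterior has Heegaard genus $g$, and its amalgamated splitting has distance 1.

Finally, let $g\ge4$, so that $F$ has genus 2. Both pieces are anannular and atoroidal, so $M$ is atoroidal. If $M$ were Seifert fibered, $F$ would be horizontal and $M_1$ would be an $I$-bundle, which contains essential annuli. So $M$ is hyperbolic. ∎

## 7. Proof of Corollary C

We use an observation of Boileau and Wang [BW]: if $K\subset Y$ is null-homotopic, every $K(r)$ admits a degree one map to $Y$. Indeed, the inclusion $\partial N(K)\to Y$ factors through the contractible space formed from $N(K)$ by attaching a disk along $K$. So the inclusion of the exterior extends over the filling solid torus. A point outside $N(K)$ and the singular disk has exactly one preimage.

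**Part 1.** Apply Theorem B to a small unknot $K_0$ meeting a genus $g-1$ Heegaard surface twice. Then $K$ is null-homotopic and $K_0(1/q)=Y$. The manifolds $K(1/q)$ with $q\neq0$ have the required properties. By Thurston's Dehn surgery theorem, their volumes approach that of the exterior strictly from below. So infinitely many are distinct.

**Part 2.** Necessity is clear. Write the group as $\bigoplus_{i=1}^g\mathbb Z/p_i$ with $p_i\ge0$. Let $Y$ be the connected sum of the $p_i$-surgeries on the unknot, for $i<g$. Apply Theorem B to a small unknot in $Y$, and take $K(p_g)$.

**Part 3.** Let $Y$ be a homology sphere with a genus $g-1$ Heegaard surface $\Sigma$. Then $H_1(\Sigma)$ is the direct sum of the kernels of the maps to the two handlebodies. Choose classes $a,b$, one in each kernel, with $a\cdot b=1$. A simple curve $c\subset\Sigma$ representing $a+b$ has surface framing $\pm1$.

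The Whitehead link is a two-bridge link, so the Whitehead pattern has one bridge with respect to the middle level of $(\text{annulus})\times I$. Hence the Whitehead double $K_0$ of $c$, taken with the surface framing, is a null-homotopic $(g-1,1)$-knot. Its genus one Seifert matrix has determinant $\pm1$, so $\Delta''_{K_0}(1)/2=\pm1$.

Apply Theorem B with $k=3$. Casson's surgery formula gives $\lambda(K(1/q))=\lambda(Y)\pm q$. This realizes every value except $\lambda(Y)$, which is realized by the construction in Part 1. Taking $Y=S^3$ gives surgeries on knots in $S^3$.

For $g\ge3$, take $Y$ instead to be a Haken homology sphere of genus 2. For example, glue two trefoil exteriors so that the regular fiber $6\mu_1+\ell_1$ goes to $\mu_2$, and $\mu_1$ goes to $\pm\ell_2$. Here $\mu_i$ and $\ell_i$ are the meridians and longitudes. The result has genus 2 by [Ko]. It is a homology sphere because the two longitudes meet once.

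The degree one map $K(1/q)\to Y$ is surjective on fundamental groups. So $\pi_1K(1/q)$ acts on a tree without a global fixed point. Being irreducible, $K(1/q)$ is Haken. ∎
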